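\documentclass[11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\NYt}{N_{\Yt}}
\newcommand{\ep}{\varepsilon}

\title[Extendability of $K3$ carpets without coboundary maps]{Extendability of $K3$ carpets without coboundary maps and applications to prime Fano threefolds}
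\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Mu26} Mukherjee computed the Zak--L'vovsky invariant of the $K3$ carpet on a rational normal scroll, and recovered from it the theorems of Ciliberto, Lopez and Miranda on prime $K3$ surfaces and prime Fano threefolds. His proof rests on a deformation theoretic study of a coboundary map. We give a short elementary proof of his theorem. The equations of the carpet are bihomogeneous, and on one affine chart they become a set of coordinates and the square of a coordinate. Sections of negative twists of the normal bundle are then found by comparing degrees of polynomials in one variable. The argument gives the exact number of sections of every negative twist, for every scroll of type $(a,b)$ with $a,b\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A smooth nondegenerate variety $X\subset\PP^M$ is \emph{extendable} if it is a hyperplane section of a variety in $\PP^{M+1}$ which is not a cone. For any closed subscheme $Z\subset\PP^M$, with normal sheaf $N_Z$, put
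\[
\alpha(Z):=h^0(N_Z(-1))-M-1 .
\]
\end{definition}

The two notions are linked by a theorem of Zak and L'vovsky.

\begin{theorem}[\cite{Lvo92}, \cite{Zak91}]\label{ZL}
Let $X\subsetneq\PP^M$ be smooth, irreducible, nondegenerate and not a quadric. If $X$ is extendable, then $\alpha(X)>0$.
\end{theorem}

Ciliberto, Lopez and Miranda \cite{CLM93}, \cite{CLM98} determined when a general $K3$ surface is extendable by means of the Gaussian maps of its curve sections, and applied the answer to Fano threefolds. Bangere and Mukherjee \cite{BM24}, \cite{BM25} proposed to bound $\alpha$ by degenerating to a double structure instead, and carried this out for non-prime $K3$ surfaces. For prime $K3$ surfaces the degeneration is a $K3$ carpet on a rational normal scroll (Definition~\ref{def:carpet}), whose invariant $\alpha$ was computed by Mukherjee \cite{Mu26}. He reduces the computation to the surjectivity of a coboundary map. He then relates that map to the differential of a morphism from a space of scrolls to a space of canonical ribbons, and constructs local sections of the morphism from an extension theorem for ribbons proved with Deopurkar. A separate cohomological argument bounds $h^0(N(-2))$.

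\smallskip

This article replaces all of these steps by one direct calculation. Let $C_0$ and $f$ be the classes of the minimal section and of a fibre on the Hirzebruch surface $\mathbb F_e$.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro}
Let $e\ge0$ and $b\ge e+2$. Embed $Y=\mathbb F_e$ in $\PP^M$, $M=2b-e+1$, by $|H|=|C_0+bf|$. Let $\Yt\subset\PP^M$ be the $K3$ carpet on $Y$, with hyperplane class $\Ht$.
\begin{enumerate}
\item $\alpha(\Yt)=h^0(\OO_Y(-H-2K_Y))=h^0\big(\OO_Y(3C_0+(2e+4-b)f)\big)$. This number vanishes exactly when $b\ge2e+5$.
\item $h^0(\NYt(-2\Ht))=h^0(\OO_Y(-2H-2K_Y))$. This number is $0$ if $b\ge e+3$, and is $1$ if $b=e+2$ and $e\ge1$.
\item $H^0(\NYt(-k\Ht))=0$ for $k\ge3$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{Mu26} (Theorem~1.3 there), which gives (1) for $b\ge e+3$ or $(e,b)=(1,3)$, and the inequality $\le$ in (2). The known applications follow in the usual way.

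\begin{corollary}[see Theorem~\ref{thm:fano}]
For $g=11$ and $g\ge13$, a general prime $K3$ surface of genus $g$ is not extendable, and there is no anticanonically embedded prime Fano threefold of genus $g$. For $6\le g\le10$ and $g=12$, such threefolds form an irreducible family.
\end{corollary}

\subsection{The key ingredients in the proof}

Put $a=b-e$. Let $I\subset P=\kk[x_0,\dots,x_a,y_0,\dots,y_b]$ be the ideal of $\Yt$. The only facts about carpets used for Theorem~\ref{thm:intro} are the list of generators of $I$ and the Cohen--Macaulay property of $R=P/I$, both taken from Eisenbud and Schreyer \cite{ES19}. The proof has three steps.

\begin{enumerate}
\item \emph{The bigrading} (see \S\ref{subsec:main}). The space $H^0(\NYt(-k\Ht))=\Hom_P(I,R)_{-k}$ splits according to the degrees $r$ in $x$ and $s$ in $y$. Its summands correspond to the summands $\OO_{\PP^1}(ar+bs+4)$ of the direct image of $\OO_Y(-kH-2K_Y)$ on $\PP^1$.

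\item \emph{One chart} (see Lemma~\ref{lem:chart}). Once $y_0$ is inverted, $I$ is generated by some coordinates and by the square $\ep^2$ of another coordinate. A homomorphism may take arbitrary values on these generators, so there are no syzygies to check.

\item \emph{One polynomial} (see \S\ref{subsec:proof}). In the main cases, a homomorphism is determined up to the derivatives $\partial/\partial x_i$ by its value on $\ep^2$ modulo $\ep$. This value amounts to a polynomial $p(z)$, and the polynomials that occur are those of degree at most $ar+bs+4$.
\end{enumerate}

The tools have precedents. Computing deformations of a cone from its equations, one weight at a time, goes back at least to Pinkham \cite{Pin74}, and Stevens \cite{Ste01} did so for varieties on scrolls. Raicu and Sam \cite{RS22} used the bigrading to study the syzygies of carpets. The chart is the one used in \cite[\S3]{ES19} for unions of two scrolls. Finally, the AI disclosure in \cite{Mu26} mentions an unverified claim, made by Claude, that the surjectivity of the coboundary map can be proved from the equations and syzygies of \cite{ES19}. No argument is given there, but the suggestion to start from these equations precedes the present article.

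\medskip

\noindent\textbf{Conventions.} The ground field $\kk$ is algebraically closed of characteristic zero. A prime denotes $d/dz$, and $\deg0=-\infty$. We write $\kk[z]_{\le d}$ for the space of polynomials of degree at most $d$. Its dimension is $h^0(\OO_{\PP^1}(d))$ for every $d\in\mathbb Z$.

\section{Preliminaries on the equations of $K3$ carpets}

\begin{definition}\label{def:carpet}
Let $Y\subset\PP^M$ be a smooth rational normal surface scroll. A \emph{$K3$ carpet} on $Y$ is a double structure $\Yt\subset\PP^M$ on $Y$ with $\omega_{\Yt}\cong\OO_{\Yt}$ and $H^1(\OO_{\Yt})=0$.
\end{definition}

Each such scroll carries exactly one $K3$ carpet \cite[Theorem~1.3]{GP97}. Its equations are as follows.

\begin{theorem}[{\cite[Theorem~3.2]{ES19}}]\label{thm:ES}
Let $Y$ be a scroll of type $(a,b)$ with $a,b\ge2$. In suitable coordinates, the homogeneous ideal $I\subset P=\kk[x_0,\dots,x_a,y_0,\dots,y_b]$ of $\Yt$ is generated by the quadrics
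\begin{align*}
A_{ij}&=x_{i+1}x_j-x_ix_{j+1} &&(0\le i<j\le a-1),\\
B_{ij}&=y_{i+1}y_j-y_iy_{j+1} &&(0\le i<j\le b-1),\\
Q_{ij}&=x_{i+2}y_j-2x_{i+1}y_{j+1}+x_iy_{j+2} &&(0\le i\le a-2,\ 0\le j\le b-2).
\end{align*}
The ring $R=P/I$ is Cohen--Macaulay.
\end{theorem}

Since $R$ has depth $3$, we have $R=\bigoplus_nH^0(\OO_{\Yt}(n))$. Dualizing a free presentation of $I$ therefore gives
\begin{equation}\label{eq:hom}
H^0(\NYt(-k\Ht))=\Hom_P(I,R)_{-k}.
\end{equation}

\section{Twisted normal bundles of $K3$ carpets on scrolls}

\subsection{Set-up and notation}

Fix $a,b\ge2$ and keep the notation of Theorem~\ref{thm:ES}. The equations are symmetric under $(x,a)\leftrightarrow(y,b)$. To make use of this, we do not assume $a\le b$ in the calculations.

Give the $x_i$ bidegree $(1,0)$ and the $y_j$ bidegree $(0,1)$. The quadrics $A_{ij}$, $Q_{ij}$, $B_{ij}$ have bidegrees $(2,0)$, $(1,1)$, $(0,2)$. Hence $R$ and
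\[
T:=\Hom_P(I,R)=\bigoplus_{r,s}T_{r,s}
\]
are bigraded.

Put $\gamma=(1,z,\dots,z^a)$. For a vector $\xi=(\xi_0,\dots,\xi_a)$ and $0\le i\le a-2$, put $\ell_i(\xi)=\xi_{i+2}-2z\xi_{i+1}+z^2\xi_i$. Then
\begin{equation}\label{eq:ell}
\ell_i(\gamma)=\ell_i(\gamma')=0,\qquad \ell_i(\gamma'')=2z^i .
\end{equation}
The letter $q$ always stands for one of the quadrics $A_{ij}$. We write $q(\cdot,\cdot)$ for the symmetric bilinear form with $q(x,x)=q$, and set $w_q:=q(\gamma',\gamma')$. Differentiating $q(\gamma,\gamma)=0$ and the definition of $w_q$ gives
\begin{equation}\label{eq:q}
q(\gamma,\gamma')=0,\qquad q(\gamma,\gamma'')=-w_q,\qquad 2q(\gamma',\gamma'')=w_q' .
\end{equation}
For $q=A_{ij}$ we have $w_q=(j-i)z^{i+j-1}$, so that
\begin{equation}\label{eq:w}
\max_q\,\deg w_q=2a-4 .
\end{equation}

In $S:=P[y_0^{-1}]$ put
\begin{gather*}
v=y_0,\qquad z=y_1/y_0,\qquad u=x_0,\qquad \ep=x_1-zx_0,\\
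m_j=y_j-vz^j\quad(2\le j\le b),\qquad n_i=x_i-uz^i-i\ep z^{i-1}\quad(2\le i\le a).
\end{gather*}
This change of variables is triangular, so $S$ is the polynomial ring over $\kk[v^{\pm1}]$ in $z,u,\ep$, the $m_j$ and the $n_i$. The variable $z$ has bidegree $(0,0)$, the variables $u,\ep,n_i$ have bidegree $(1,0)$, and $v,m_j$ have bidegree $(0,1)$.

\begin{lemma}\label{lem:chart}
We have $IS=(m_2,\dots,m_b,\,n_2,\dots,n_a,\,\ep^2)$. The ring $R$ is the subalgebra of
\[
\Lambda:=S/IS=\kk[v^{\pm1},z,u,\ep]/(\ep^2)
\]
generated by the entries of $x=u\gamma+\ep\gamma'$ and by $y_j=vz^j$, $0\le j\le b$.
\end{lemma}

\begin{proof}
Set $m_1=n_0=n_1=0$. The $B_{ij}$ generate the ideal $(m_2,\dots,m_b)$, because they lie in it and $B_{0j}=v(zm_j-m_{j+1})$. Modulo this ideal, \eqref{eq:ell} gives
\begin{equation}\label{eq:Q}
Q_{ij}\equiv vz^j\ell_i(x)=vz^j(n_{i+2}-2zn_{i+1}+z^2n_i).
\end{equation}
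So the $B_{ij}$ and $Q_{ij}$ together generate $J:=(m_2,\dots,m_b,n_2,\dots,n_a)$. Modulo $J$ we have $x\equiv u\gamma+\ep\gamma'$, and hence by \eqref{eq:q}
\begin{equation}\label{eq:A}
q\equiv w_q\,\ep^2\pmod J .
\end{equation}
As $w_q=1$ for $q=A_{01}$, this proves $IS=J+(\ep^2)$. Since $R$ is Cohen--Macaulay, its only associated prime is the ideal of $Y$, which does not contain $y_0$. Thus $R\to R[y_0^{-1}]=\Lambda$ is injective.
\end{proof}

The generators of $R$ show that
\begin{equation}\label{eq:R}
\begin{gathered}
R_{0,s}=v^s\,\kk[z]_{\le bs},\qquad R_{1,0}=\{uh+\ep h' : h\in\kk[z]_{\le a}\},\\
R_{1,2}\subset uv^2\,\kk[z]_{\le a+2b}+\ep\Lambda .
\end{gathered}
\end{equation}
The generators of $IS$ in Lemma~\ref{lem:chart} form a regular sequence. Therefore an $S$-linear map $\varphi\colon IS\to\Lambda$ is given by an arbitrary choice of the values $\varphi(m_j)$, $\varphi(n_i)$, $\varphi(\ep^2)$. By localization, \emph{$T$ is the set of those $\varphi$ which send all the $A_{ij}$, $B_{ij}$, $Q_{ij}$ into $R$.}

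Let $\sigma\colon IS\to\Lambda$ be the map of bidegree $(-2,0)$ with $\sigma(m_j)=\sigma(n_i)=0$ and $\sigma(\ep^2)=1$. It kills $J$, so by \eqref{eq:A}
\begin{equation}\label{eq:sigma}
\sigma(q)=w_q,\qquad \sigma(Q_{ij})=\sigma(B_{ij})=0 .
\end{equation}

\subsection{Main theorem}\label{subsec:main}

\begin{theorem}\label{thm:main}
Let $\Yt\subset\PP^M$, $M=a+b+1$, be the $K3$ carpet on a scroll $Y$ of type $(a,b)$ with $a,b\ge2$. Then
\[
h^0(\NYt(-k\Ht))=h^0(\OO_Y(-kH-2K_Y))+
\begin{cases}M+1&\text{if }k=1,\\ 0&\text{if }k\ge2.\end{cases}
\]
\end{theorem}

\begin{proof}
The bidegrees of the generators of $I$ show that $T_{r,s}=0$ unless $r,s\ge-2$. So by \eqref{eq:hom}
\[
h^0(\NYt(-k\Ht))=\sum_{r+s=-k,\ \ r,s\ge-2}\dim T_{r,s}.
\]
On the other hand $K_Y=-2H+(a+b-2)f$, and the direct image of $\OO_Y(H)$ on $\PP^1$ is $\OO(a)\oplus\OO(b)$. The direct image of $\OO_Y(-kH-2K_Y)$ is thus $\operatorname{Sym}^{4-k}(\OO(a)\oplus\OO(b))\otimes\OO(4-2a-2b)$, which is zero for $k>4$. Hence
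\begin{equation}\label{eq:sum}
h^0(\OO_Y(-kH-2K_Y))=\sum_{r+s=-k,\ \ r,s\ge-2}h^0(\OO_{\PP^1}(ar+bs+4)).
\end{equation}
Since $M+1=(a+1)+(b+1)$, the theorem follows from Proposition~\ref{prop:pieces} below, which compares the two sums term by term.
\end{proof}

Theorem~\ref{thm:intro} is the case $a=b-e$. For its numerical assertions, note that $-kH-2K_Y=(4-k)C_0+(2e+4-kb)f$, that such a class is effective exactly when both coefficients are nonnegative, and that $h^0(\OO_Y(2C_0))=1$ for $e\ge1$.

\begin{proposition}\label{prop:pieces}
Let $r,s\ge-2$ and $r+s<0$. Then
\[
\dim T_{r,s}=h^0(\OO_{\PP^1}(ar+bs+4))+
\begin{cases}
a+1&\text{if }(r,s)=(-1,0),\\
b+1&\text{if }(r,s)=(0,-1),\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:pieces}}\label{subsec:proof}

By symmetry it suffices to treat the bidegrees $(-2,s)$, $(-1,-1)$ and $(-1,0)$. We use throughout that $\Lambda_{r,s}=0$ for $r<0$, that $\Lambda_{0,s}=v^s\kk[z]$, and that $\Lambda_{1,0}=u\,\kk[z]\oplus\ep\,\kk[z]$.

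\subsubsection{Bidegree $(-2,s)$}

A map $IS\to\Lambda$ of this bidegree kills the $m_j$ and $n_i$, so it equals $pv^s\sigma$ for a unique $p\in\kk[z]$. By \eqref{eq:R} and \eqref{eq:sigma}, it lies in $T$ if and only if $\deg(pw_q)\le bs$ for all $q$. By \eqref{eq:w} this means $\deg p\le-2a+bs+4$, as required.

\subsubsection{Bidegree $(-1,-1)$}

An element of $T_{-1,-1}$ kills the $A_{ij}$ and $B_{ij}$, and sends each $Q_{ij}$ to a scalar $c_{ij}$. By \eqref{eq:Q} we have $c_{ij}=z^jc_{i0}$. If $b\ge3$, taking $j=1$ shows that all these scalars vanish. By symmetry the same holds if $a\ge3$. If $a=b=2$, then $I$ has codimension three and is generated by $A_{01},B_{01},Q_{00}$. These form a regular sequence, so $c_{00}$ is arbitrary. In each case $\dim T_{-1,-1}=h^0(\OO_{\PP^1}(4-a-b))$.

\subsubsection{Bidegree $(-1,0)$}

A map $\varphi\colon IS\to\Lambda$ of this bidegree kills the $m_j$, sends the $n_i$ into $\kk[z]$, and satisfies
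\[
\varphi(\ep^2)\in p_\varphi u+\ep\,\kk[z]
\]
for a unique $p_\varphi\in\kk[z]$. We will show that the linear map $T_{-1,0}\to\kk[z]$, $\varphi\mapsto p_\varphi$, has image $\kk[z]_{\le4-a}$ and kernel of dimension $a+1$.

For $\xi\in\kk[z]^{a+1}$, the derivation $\sum_i\xi_i\,\partial/\partial x_i$ of $S$ kills the $y_j$, and hence $v$ and $z$. It induces an $S$-linear map $\partial_\xi\colon IS\to\Lambda$ of bidegree $(-1,0)$, with
\[
\partial_\xi(\ep^2)=2\ep(\xi_1-z\xi_0),\qquad
\partial_\xi(n_i)=\xi_i-z^i\xi_0-iz^{i-1}(\xi_1-z\xi_0).
\]
These formulas show that $\partial_\gamma=0$, and that the maps $\partial_\xi$ are exactly the $\varphi$ with $p_\varphi=0$. Their values on the quadrics are
\begin{equation}\label{eq:der}
\partial_\xi(q)=2u\,q(\xi,\gamma)+2\ep\,q(\xi,\gamma'),\qquad
\partial_\xi(Q_{ij})=vz^j\ell_i(\xi),\qquad \partial_\xi(B_{ij})=0 .
\end{equation}

\smallskip

\emph{Step 1: the kernel has basis $\partial/\partial x_0,\dots,\partial/\partial x_a$.}
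For a constant vector $c$, the map $\partial_c$ lies in $T$. If it is zero, then $\ell_i(c)=0$ for all $i$, and so $c=0$.

Conversely, suppose $\partial_\xi\in T$. From $\partial_\xi(Q_{0,b-2})\in R_{0,1}$ we get $\deg\ell_0(\xi)\le2$. After subtracting a constant vector from $\xi$, we may therefore assume $\ell_0(\xi)=0$. Subtracting $\xi_0\gamma$ changes neither $\partial_\xi$ nor $\ell_0(\xi)$, so we may assume
\[
\xi_0=0,\qquad \xi_2=2z\xi_1 .
\]
By \eqref{eq:R} and \eqref{eq:der}, the condition $\partial_\xi(q)\in R_{1,0}$ implies $q(\xi,\gamma)'=q(\xi,\gamma')$, that is, $q(\xi',\gamma)=0$. For $q=A_{0i}$ this reads
\[
\xi_{i+1}'=z\,\xi_i'+z^i\xi_1'\qquad(1\le i\le a-1).
\]
The case $i=1$ says $\xi_2'=2z\xi_1'$. Comparing with the derivative of $\xi_2=2z\xi_1$ gives $\xi_1=0$. The recursion now gives $\xi'=0$, so $\xi$ is constant.

\smallskip

\emph{Step 2: if $\varphi\in T_{-1,0}$, then $\deg p_\varphi\le4-a$.}
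Let $D=x_ay_{b-1}-x_{a-1}y_b$. In $S$ we have $D=\ep vz^{a+b-2}+E$ with $E\in J$, so
\[
D^2=v^2z^{2a+2b-4}\,\ep^2+(2\ep vz^{a+b-2}+E)\,E .
\]
Thus $D^2$ vanishes in $R\subset\Lambda$, so it lies in $I$, and
\[
\varphi(D^2)\equiv uv^2z^{2a+2b-4}\,p_\varphi\pmod{\ep\Lambda}.
\]
Since $\varphi(D^2)\in R_{1,2}$, \eqref{eq:R} gives $2a+2b-4+\deg p_\varphi\le a+2b$.

\smallskip

\emph{Step 3: every polynomial of degree at most $4-a$ occurs.}
For $p\in\kk[z]_{\le4-a}$ put
\[
\psi_p:=3pu\,\sigma+\partial_\xi,\qquad \xi=p\gamma''+\tfrac12p'\gamma' .
\]
Then $p_{\psi_p}=3p$ and $\psi_p(B_{ij})=0$. By \eqref{eq:sigma} and \eqref{eq:der}, together with \eqref{eq:ell} and \eqref{eq:q},
\begin{align*}
\psi_p(q)&=3u\,pw_q-2u\,pw_q+\ep\,(pw_q'+p'w_q)=u\,(pw_q)+\ep\,(pw_q)',\\
\psi_p(Q_{ij})&=2v\,pz^{i+j}.
\end{align*}
Here $\deg(pw_q)\le(4-a)+(2a-4)=a$ and $\deg(pz^{i+j})\le(4-a)+(a-2)+(b-2)=b$. By \eqref{eq:R} all these values lie in $R$, so $\psi_p\in T_{-1,0}$.

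\smallskip

The three steps give $\dim T_{-1,0}=a+1+h^0(\OO_{\PP^1}(4-a))$. This proves Proposition~\ref{prop:pieces}, and with it Theorems~\ref{thm:main} and~\ref{thm:intro}. \qed

\begin{remark}
The proof gives an explicit basis of $H^0(\NYt(-\Ht))$. It consists of the $M+1$ partial derivatives, the maps
\begin{align*}
A_{ij}&\mapsto(j-i)\,y_{i+j+t-1}, & Q_{ij}&\mapsto0, & B_{ij}&\mapsto0 &&(0\le t\le b-2a+4),\\
A_{ij}&\mapsto(j-i)\,x_{i+j+t-1}, & Q_{ij}&\mapsto2y_{i+j+t}, & B_{ij}&\mapsto0 &&(0\le t\le4-a),
\end{align*}
and their counterparts under $(x,a)\leftrightarrow(y,b)$.
\end{remark}

\section{Applications to prime $K3$ surfaces and prime Fano threefolds}

For completeness we derive the consequences of Theorem~\ref{thm:intro}. The deduction is not new: it is that of \cite[\S4]{Mu26}, which follows \cite{CLM93} and \cite{CLM98}. By the Lefschetz principle we may take $\kk=\mathbb C$.

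\subsection{Set-up}

Let $g\ge6$. Let $\mathcal H_g$ be the locus, in the Hilbert scheme of $\PP^g$, of smooth $K3$ surfaces embedded by a complete linear series whose class is primitive. Let $\mathcal V_g$ be the open subset of the Hilbert scheme of $\PP^{g+1}$ consisting of smooth threefolds $V$ embedded by $|-K_V|$ with $\operatorname{Pic}V=\mathbb ZK_V$. We use four known facts.

\begin{enumerate}
\item[(a)] $\mathcal H_g$ is irreducible. Each $X\in\mathcal H_g$ is arithmetically Cohen--Macaulay and has $h^0(N_X)=18+(g+1)^2$ (see \cite{SD74}, \cite{Huy16}, \cite{CLM93}).
\item[(b)] For $e\in\{0,1\}$, the $K3$ carpet on a scroll $\mathbb F_e\subset\PP^g$ lies in the closure of $\mathcal H_g$ (see \cite[Theorem~3.5]{GP97} and \cite[Theorem~2.4]{BM25}).
\item[(c)] For each irreducible component of $\mathcal V_g$, a general $X\in\mathcal H_g$ is a hyperplane section of a member of that component (the main theorem of \cite{Bea04}).
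\item[(d)] For $6\le g\le10$ and $g=12$, the threefolds of Fano and Iskovskikh \cite{Isk78} form a family in $\mathcal V_g$ whose dimension is the number $d_g$ in the table below (see \cite[Table~2]{CLM93}).
\end{enumerate}
\[
\begin{array}{c|cccccc}
g&6&7&8&9&10&12\\ \hline
d_g&85&98&114&132&153&201\\
\alpha_g&10&8&6&4&3&1
\end{array}
\]
The last row defines $\alpha_g$. We put $\alpha_g=0$ for $g=11$ and $g\ge13$.

\subsection{The invariant \texorpdfstring{$\alpha$}{alpha} and the Hilbert scheme of prime Fano threefolds}

\begin{theorem}\label{thm:fano}
Let $g\ge6$ and let $X\in\mathcal H_g$ be general.
\begin{enumerate}
\item $\alpha(X)=\alpha_g$. Moreover $h^0(N_X(-2))$ is $1$ for $g=6$ and $0$ for $g\ge7$.
\item If $g=11$ or $g\ge13$, then $X$ is not extendable and $\mathcal V_g$ is empty.
\item For the other values of $g$, $\mathcal V_g$ is irreducible and the family in \textup{(d)} is dense in it.
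\end{enumerate}
\end{theorem}

\begin{proof}
Write $g-1=a+b$ with $b-a\in\{0,1\}$, and let $\Yt$ be the carpet on the scroll of type $(a,b)$. By Theorem~\ref{thm:main} and \eqref{eq:sum},
\[
\alpha(\Yt)=h^0\big(\PP^1,\ \OO(b-2a+4)\oplus\OO(4-a)\oplus\OO(4-b)\oplus\OO(a-2b+4)\big)=\alpha_g .
\]
The carpet is a local complete intersection, so in a smoothing given by (b) the normal sheaves of the fibres form a vector bundle. Semicontinuity and Theorem~\ref{thm:intro} show that the values in (1) are upper bounds, and that $H^0(N_X(-3))=0$. Hence $H^0(N_X(-k))=0$ for all $k\ge3$.

Suppose $g=11$ or $g\ge13$. Since $X$ is not a cone, the partial derivatives are independent sections of $N_X(-1)$, so $\alpha(X)\ge0$. This proves (1), and (2) follows from Theorem~\ref{ZL} and (c).

For the other values of $g$, let $C(X)\subset\PP^{g+1}$ be the cone over $X$. As $X$ is arithmetically Cohen--Macaulay, the tangent space to the Hilbert scheme at $[C(X)]$ is $\bigoplus_{k\ge0}H^0(N_X(-k))$. By (a) and the bounds just obtained, its dimension is
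\begin{equation}\label{eq:cone}
18+(g+1)^2+(g+1)+\alpha(X)+h^0(N_X(-2))\le d_g ,
\end{equation}
with equality only if both bounds are attained. A threefold in $\mathcal V_g$ is arithmetically Cohen--Macaulay, so it degenerates through projectively equivalent threefolds to the cone over its hyperplane section. By (c), $[C(X)]$ therefore lies in the closure of every component of $\mathcal V_g$. By (d), one of these components has dimension at least $d_g$. So equality holds in \eqref{eq:cone}, which proves (1), and the Hilbert scheme is smooth of dimension $d_g$ at $[C(X)]$. Only one component passes through a smooth point, and (3) follows.
\end{proof}

\begin{thebibliography}{CLM98}

\bibitem[Bea04]{Bea04} A. Beauville, \emph{Fano threefolds and $K3$ surfaces}, The Fano Conference, Univ. Torino, 2004; arXiv:math/0211313.

\bibitem[BM24]{BM24} P. Bangere, J. Mukherjee, \emph{Extendability of projective varieties via degeneration to ribbons with applications to Calabi--Yau threefolds}, arXiv:2409.03960.

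\bibitem[BM25]{BM25} P. Bangere, J. Mukherjee, \emph{Extendability of general $K3$ surfaces without Gaussian maps and classification of non-prime Fano threefolds}, arXiv:2503.12661.

\bibitem[CLM93]{CLM93} C. Ciliberto, A. F. Lopez, R. Miranda, \emph{Projective degenerations of $K3$ surfaces, Gaussian maps, and Fano threefolds}, Invent. Math. 114 (1993), 641--667.

\bibitem[CLM98]{CLM98} C. Ciliberto, A. F. Lopez, R. Miranda, \emph{Classification of varieties with canonical curve section via Gaussian maps on canonical curves}, Amer. J. Math. 120 (1998), 1--21.

\bibitem[ES19]{ES19} D. Eisenbud, F.-O. Schreyer, \emph{Equations and syzygies of $K3$ carpets and unions of scrolls}, Acta Math. Vietnam. 44 (2019), 3--29; arXiv:1804.08011.

\bibitem[GP97]{GP97} F. J. Gallego, B. P. Purnaprajna, \emph{Degenerations of $K3$ surfaces in projective space}, Trans. Amer. Math. Soc. 349 (1997), 2477--2492.

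\bibitem[Huy16]{Huy16} D. Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge University Press, 2016.

\bibitem[Isk78]{Isk78} V. A. Iskovskikh, \emph{Fano 3-folds. II}, Math. USSR Izv. 12 (1978), 469--506.

\bibitem[Lvo92]{Lvo92} S. L'vovsky, \emph{Extensions of projective varieties and deformations. I, II}, Michigan Math. J. 39 (1992).

\bibitem[Mu26]{Mu26} J. Mukherjee, \emph{Extendability of general prime $K3$ surfaces without Gaussian maps and classification of prime Fano threefolds}, with an appendix by A. Deopurkar and J. Mukherjee, arXiv:2611.10426.

\bibitem[Pin74]{Pin74} H. Pinkham, \emph{Deformations of algebraic varieties with $\mathbb G_m$ action}, Ast\'erisque 20 (1974).

\bibitem[RS22]{RS22} C. Raicu, S. V Sam, \emph{Bi-graded Koszul modules, $K3$ carpets, and Green's conjecture}, Compos. Math. 158 (2022); arXiv:1909.09122.

\bibitem[SD74]{SD74} B. Saint-Donat, \emph{Projective models of $K3$ surfaces}, Amer. J. Math. 96 (1974), 602--639.

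\bibitem[Ste01]{Ste01} J. Stevens, \emph{Rolling factors deformations and extensions of canonical curves}, Doc. Math. 6 (2001); arXiv:math/0006189.

\bibitem[Zak91]{Zak91} F. L. Zak, \emph{Some properties of dual varieties and their applications in projective geometry}, Algebraic Geometry (Chicago, 1989), Lecture Notes in Math. 1479, Springer, 1991.

\end{thebibliography}

\end{document}
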